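\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\Fi}{\mathcal F^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[Optimal Gevrey hypoellipticity]{The optimal Gevrey hypoellipticity\\ for a class of kinetic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35H10, 35B65, 35Q20, 35R11}

\begin{abstract}
We determine when the operator $\partial_t+v\cdot\partial_x+a(t,x,v)(-\widetilde\triangle_v)^\sigma$ is $G^s$ hypoelliptic for all positive coefficients of class $G^s$. The bounds on the data are uniform in $v$, and the solutions are only required to be tempered in $v$. The necessary and sufficient condition is that the symbol of $(-\widetilde\triangle_v)^\sigma$ be of Gevrey order $(2\sigma s-1)(s-1)/((1+4\sigma)s-1)>1$. This corrects and sharpens a theorem of Chen, Li and Xu. We also find the exact condition for more regular coefficients and for $a=1$.
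\end{abstract}

\maketitle

\section{Introduction}

This paper concerns interior regularity for the kinetic operator
\begin{equation}\label{P}
\cP=\partial_t+v\cdot\partial_x+a(t,x,v)(-\widetilde\triangle_v)^\sigma,\qquad (t,x,v)\in\R\times\R^n\times\R^n .
\end{equation}
Here $0<\sigma<1$, $a>0$, and $(-\widetilde\triangle_v)^\sigma=p(D_v)$ with
\[
p(\eta)=\big\{|\eta|^\sigma\omega(\eta)+|\eta|(1-\omega(\eta))\big\}^2 .
\]
The smooth function $\omega:\R^n\to[0,1]$ vanishes for $|\eta|\le1$ and equals $1$ for $|\eta|\ge2$.

The operator \eqref{P} models the inhomogeneous Boltzmann equation without angular cutoff. Morimoto and Xu \cite{MX} developed its $C^\infty$ theory for $\sigma>1/3$. Chen, Li and Xu \cite{CLX} obtained, for every $\sigma$, a subelliptic estimate with gain $\delta=\max\{\frac\sigma4,\frac\sigma2-\frac16\}$. Their main theorem asserts that $\cP$ is $G^s$ hypoelliptic when $s\ge2/\delta$ and $a\in G^s$. Lerner, Morimoto and Pravda-Starov \cite{LMP} then found the optimal gain $2\sigma/(1+2\sigma)$.

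For the Boltzmann equation itself, Gevrey smoothing of index $1+\frac1{2\sigma}$ was proved in \cite{CHLZ,DLL}. Near equilibrium and for hard potentials, the index was lowered to $\max\{1,\frac1{2\sigma}\}$ in \cite{CLX2}; see also \cite{LLW}. These results concern the Cauchy problem and are global in $x$. In the interior problem, arbitrarily fast particles enter from outside, and the nonlocal diffusion passes their irregularity on to small velocities. Related effects limit the time regularity for nonlocal parabolic equations \cite{CD} and destroy the kinetic Harnack inequality \cite{KW}. We shall measure this effect exactly.

Recall that a smooth function $f$ belongs to $G^s$, $s\ge1$, on an open set if on each compact subset
\begin{equation}\label{gev}
|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^s\qquad\text{for all }\alpha .
\end{equation}
Let $\Omega\subset\R^{n+1}_{t,x}$ be open. We write $f\in G^s_b(\Omega\times\R^n)$ if \eqref{gev} holds on $K\times\R^n$ for each compact $K\subset\Omega$. A coefficient $a$ is \emph{$\mu$-admissible} if $a\in G_b^\mu(\R^{n+1}\times\R^n)$ and $\inf_{K\times\R^n}a>0$ for each compact $K$. A distribution $u$ on $\Omega\times\R^n$ is \emph{tempered in $v$} if $\chi u\in\mathcal S'(\R^{2n+1})$ for all $\chi\in C_0^\infty(\Omega)$; this gives a meaning to $p(D_v)u$. We call $\cP$ \emph{$G^s$ hypoelliptic} if, for every $\Omega$ and every $u$ tempered in $v$,
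\[
\cP u\in G^s_b(\Omega\times\R^n)\quad\Longrightarrow\quad u\in G^s(\Omega\times\R^n).
\]

\begin{thm}\label{th1}
Let $n\ge1$, $0<\sigma<1$, $s\ge1$ and
\[
\kappa(s)=\frac{(2\sigma s-1)(s-1)}{(1+4\sigma)s-1}.
\]
Then $\cP$ is $G^s$ hypoelliptic for every $s$-admissible coefficient if and only if
\[
\kappa(s)>1\quad\text{and}\quad p\in G^{\kappa(s)}(\R^n).
\]
If $s>1$ and this condition fails, there are an $s$-admissible $a=a(v)$ and a solution of $\cP u=0$ in $\R^{2n+1}$, tempered in $v$, which belongs to $G^s(\Omega\times\R^n)$ for no nonempty $\Omega$.
\end{thm}

Thus, if $\omega\in G^\kappa$, hypoellipticity holds for all $s\ge s_\kappa$, where $s_\kappa$ is the larger root of
\[
2\sigma s^2-\big(1+2\sigma+(1+4\sigma)\kappa\big)s+1+\kappa=0 .
\]
If $\omega$ is chosen in $\bigcap_{\kappa>1}G^\kappa$, it holds for all $s$-admissible $a$ exactly when
\[
s>s_1=\frac{1+3\sigma+\sqrt{1+2\sigma+9\sigma^2}}{2\sigma},
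\]
and no choice of $\omega$ does better. One has $s_1<3+1/\sigma<2/\delta$ for every $\sigma$. For $\sigma=1/2$ the index $2/\delta=16$ is replaced by $s_1=(5+\sqrt{17})/2\approx4.56$.

The second result describes how the threshold depends on the regularity of the coefficient.

\begin{thm}\label{th2}
Let $1\le\mu\le s$ and
\[
\kappa_0=\frac{2\sigma s-1}{1+4\sigma},\qquad
\kappa_1=\frac{2\sigma s-1-2\sigma+1/\mu}{1+4\sigma-1/\mu},\qquad
\kappa_*=\min\{\kappa_0,\kappa_1\}.
\]
Then $\cP$ is $G^s$ hypoelliptic for every $\mu$-admissible coefficient if and only if $\kappa_*>1$ and $p\in G^{\kappa_*}(\R^n)$. For $a=1$, it is $G^s$ hypoelliptic if and only if $\kappa_0>1$ and $p\in G^{\kappa_0}(\R^n)$.
\end{thm}

In particular $s>2+1/\sigma$ is necessary even for $a=1$, so the indices of the Cauchy problem are never attained.

\begin{rmk}
Theorem 1.1 of \cite{CLX} is stated for an arbitrary smooth $\omega$, and in that generality it needs a correction. If $p$ lies in no Gevrey class, Theorem \ref{th1} gives a counterexample with $\cP u=0$ for every $s>1$. The role of $p$ is already visible, for $a=1$, in the solution $\exp\big(ix_1-itv_1-\int_0^tp(-re_1)\,dr\big)$. The semilinear equation of \cite{CLX} is not considered here.
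\end{rmk}

\begin{rmk}
Some control of $\cP u$ for large $v$ is indispensable, whatever $\omega$ is. Let $a=1$, $s>1$ and $0\ne\varphi\in G^s\cap C_0^\infty(\R^n)$. As $p\hat\varphi$ is not entire, there are $v_j\to\infty$ with $d_j=(p(D)\varphi)(-v_j)\ne0$. Take increasing integers $\tau_j\ge2^j(1+|d_j|^{-1})$ and put
\[
u=\sum_je^{i\tau_jt}(i\tau_j+p(D_v))^{-1}\varphi(\cdot-v_j).
\]
Then $u$ is bounded and $\cP u$ is a locally finite sum of $G^s$ functions. But at $v=0$ the Fourier coefficients of $u$ in $t$ are $d_j\tau_j^{-2}+O(\tau_j^{-3})$, so $u\notin C^3$.
\end{rmk}

Section \ref{s2} contains two commutator lemmas. In Section \ref{s3} we prove sufficiency by one weighted energy estimate. Its main weight is the exponential of a multiplier of the kind used for subelliptic estimates in \cite{HP,LMPX}. Section \ref{s4} selects large velocities at which the kernel of $p(D_v)$ is not small. In Section \ref{s5} we construct solutions concentrated at these velocities and prove necessity. For variable coefficients we use an exponentially small perturbation to create an eigenvalue of a first order operator, by a Grushin reduction as in Hager \cite{Ha}.

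\section{Exponential weights and commutators}\label{s2}

We write $\|\cdot\|$ for the $L^2$ norm, $\|\cdot\|_r$ for the $H^r$ norm, $\jp v=(1+|v|^2)^{1/2}$ and $X_0=\partial_t+v\cdot\partial_x$. The variable dual to $(t,x,v)$ is $\zeta=(\tau,\xi,\eta)$. In this section and the next, functions of $\zeta$ are identified with Fourier multipliers. We shall often use $|\nabla p|\le C(1+p)^{1/2}$.

Fix $\mu>1$. For a real function $\Psi(\zeta)$ of at most logarithmic growth, set
\[
[\Psi]=\sup_{\zeta\ne\zeta'}\frac{|\Psi(\zeta)-\Psi(\zeta')|}{|\zeta-\zeta'|^{1/\mu}} .
\]
Note that
\begin{equation}\label{holder}
|\Psi|\le H,\quad|\nabla\Psi|\le H/d\quad\Longrightarrow\quad[\Psi]\le2Hd^{-1/\mu}.
\end{equation}

\begin{lem}\label{conj}
For each $h\ge1$ there are $\eps_0,C>0$ with the following property. If $\|\partial^\alpha b\|_{L^\infty(\R^{2n+1})}\le h^{|\alpha|+1}(|\alpha|!)^\mu$ for all $\alpha$, and $[\Psi]\le\eps_0$, then
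\[
\|e^\Psi be^{-\Psi}-b\|_{L^2\to L^2}\le C[\Psi].
\]
\end{lem}

\begin{proof}
Let $\Pi_j$ be the Fourier projection on the unit cube centered at $j\in\mathbb Z^{2n+1}$. An operator $S=\Pi_jS\Pi_k$ satisfies $\|[D_i,S]\|\ge(|j_i-k_i|-1)\|S\|$. Hence
\[
\|\Pi_jb\Pi_k\|\le(|j_i-k_i|-1)^{-l}\|\partial_i^lb\|_{L^\infty}\qquad\text{if }|j_i-k_i|\ge2 .
\]
Optimizing in $i$ and $l$ gives $\|\Pi_jb\Pi_k\|\le Ce^{-c|j-k|^{1/\mu}}$. On the two cubes, $|\Psi-\Psi(k)|\le\varrho:=C[\Psi]\jp{j-k}^{1/\mu}$. Therefore
\[
\|\Pi_j(e^\Psi be^{-\Psi}-b)\Pi_k\|\le2\varrho e^{2\varrho}\|\Pi_jb\Pi_k\|,
\]
and Schur's test concludes the proof if $\eps_0$ is small.
\end{proof}

We turn to weights in $v$. Let $q(\eta)$ be a symbol of order $2\sigma$ and $k=\Fi q$. The kernels $k_{ij}=y_iy_jk(y)$ are integrable functions, since $\partial_i\partial_jq$ has negative order. Let $m(v)>0$ be smooth and $S_yg=g(\cdot-y)$. Taylor's formula for $y\mapsto m(v)/m(v-y)$ gives, on $C_0^\infty$,
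\begin{equation}\label{taylor}
m\,q(D_v)\,m^{-1}=q(D_v)+i\frac{\nabla m}m\cdot(\nabla q)(D_v)+\sum_{i,j}\int k_{ij}(y)\,r_{ij}(v,y)S_y\,dy,
\end{equation}
where $r_{ij}(v,y)=m(v)\int_0^1(1-z)\,(\partial_i\partial_jm^{-1})(v-zy)\,dz$.

\begin{lem}\label{vel}
Let $p\in G^\kappa$, $\kappa>1$, and $m=e^{-\theta\jp v^{1/\kappa}}$ with $\theta\in(0,1]$ small. Then $m\,p(D_v)=(p(D_v)+T)\,m$ on $\mathcal S'$, where, for $[\Psi]$ small,
\[
\|e^\Psi Te^{-\Psi}U\|\le C\|(1+p)^{1/2}U\| .
\]
\end{lem}

\begin{proof}
For $|\alpha|\ge n+2$ we have $\|\partial^\alpha p\|_{L^1}\le C^{|\alpha|}(|\alpha|!)^\kappa$. Thus $|\Fi p(y)|\le Ce^{-2\theta|y|^{1/\kappa}}$ for $|y|\ge1$, if $\theta$ is small. The functions $\nabla m/m$ and $e^{-\theta|y|^{1/\kappa}}r_{ij}(\cdot,y)$ are holomorphic and uniformly bounded for $|\IM v|<1/2$, so Lemma \ref{conj} applies to them. Since $S_y$ commutes with $e^\Psi$, the estimate follows from \eqref{taylor}. The same formula shows that $T:H^{r+1}\to H^r$ for every $r$, and the identity extends to $\mathcal S'$ by density.
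\end{proof}

\section{Gevrey regularity of solutions}\label{s3}

The following proposition contains the sufficiency in both theorems. It also allows the derivatives of $\cP u$ to grow in $v$.

\begin{prp}\label{suff}
Let $p\in G^\kappa$, $\kappa>1$, let $a$ be $\mu$-admissible, $1\le\mu\le s$, and assume
\begin{equation}\label{cond}
s\ge2\kappa+\frac{1+\kappa}{2\sigma},\qquad s\ge\kappa+\frac{1+\kappa}{2\sigma}\Big(1+2\sigma-\frac1\mu\Big).
\end{equation}
Let $u$ be tempered in $v$ on $\Omega\times\R^n$. Suppose that for each compact $K\subset\Omega$ the function $f=\cP u$ satisfies
\[
|\partial^\alpha f|\le C^{|\alpha|+1}(|\alpha|!)^se^{C|v|^{1/\kappa}}\quad\text{on }K\times\R^n .
\]
Then $u$ satisfies estimates of the same form.
\end{prp}

\begin{proof}
For $\mu=(1+\kappa)/(2\sigma)$ the two inequalities \eqref{cond} coincide. Increasing $\mu$ if necessary, we may therefore assume
\begin{equation}\label{mu}
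1<\frac{1+\kappa}{2\sigma}\le\mu\le s .
\end{equation}
We shall fix a large $A$, then a large $B$, and let the integer $N$ tend to infinity. Constants $C$ are independent of $A,B,N$, while $C_A$ may depend on $A$. Set
\[
R=N^\kappa,\quad\lambda=NR,\quad\ell=(A^2\lambda)^{1/(2\sigma)},\quad\Lambda=BN^s,\quad\Xi=\frac\Lambda{AR}.
\]
Since $s>1+\kappa$, we have $\lambda/\Lambda\to0$. In any dimension, $\rho$ denotes a $G^\mu$ function with values in $[0,1]$, equal to $1$ on the unit ball and supported in the ball of radius $2$. We put $\rho_R=\rho(v/R)$.

\smallskip
\textbf{Step 1. Localization.}
Let $\Omega_0\Subset\Omega$. Choose $G^\mu$ functions $\chi\in C_0^\infty(\Omega)$ and $\varphi:\R^{n+1}\to[-1,0]$ such that $\varphi=0$ on $\Omega_0$ and $\chi=1$ near $\supp(1+\varphi)$. We use the equation only over $\supp\chi$. So we may assume that $a\ge a_0>0$ and that its Gevrey bounds hold on $\R^{2n+1}$. Over a neighborhood of $\supp\chi$, both $u$ and $f$ agree with elements of $\jp v^rH^{-r}$ for some integer $r\ge0$.

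With $m,\theta,T$ from Lemma \ref{vel}, the distribution $u_N=\chi e^{N\varphi}mu$ solves
\begin{equation}\label{eqN}
X_0u_N+Qu_N=F:=F_1+F_2,\qquad Q=a(p+T)-\lambda b,
\end{equation}
where
\begin{gather*}
b=R^{-1}\rho_RX_0\varphi,\qquad F_1=\rho_R\chi e^{N\varphi}mf,\\
F_2=(1-\rho_R)\big(N(X_0\varphi)u_N+\chi e^{N\varphi}mf\big)+e^{-N}(X_0\chi)mu .
\end{gather*}
Lemma \ref{conj} applies to $a$, $b$ and $\rho_Rv/R$ with a fixed $h$. The $C^r$ norm of $e^{N\varphi}$ is $O(N^r)$, and $m\le e^{-\theta N}$ for $|v|\ge R$. Hence
\begin{equation}\label{rough}
\|u_N\|_{-r}+\|F_1\|_{-r}\le CN^r,\qquad\|F_2\|_{-r}+\|(1-\rho_R)vu_N\|_{-r}\le Ce^{-\theta N/2}.
\end{equation}
The norm $\sum_\alpha c^{|\alpha|}(\alpha!)^{-\mu}\|\partial^\alpha\cdot\|_{L^\infty}$ is submultiplicative, and it is finite on $\varphi$ for small $c$. It follows that $\|\partial^\alpha F_1\|\le C^{N+|\alpha|}(|\alpha|!)^s$. Taking $|\alpha|=N$ and $B$ large, we get
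\begin{equation}\label{F1}
\|\one_{|\zeta|\ge\Lambda}F_1\|\le(C/B)^N\le e^{-N}.
\end{equation}

\smallskip
\textbf{Step 2. The weight.}
Let $\Psi=\Psi_0+\Psi_1+\Psi_2$, where
\begin{gather*}
\Psi_0=\frac{\theta N}2\big(1-\rho(\zeta/\Lambda)\big),\qquad
\Psi_1=A\lambda\,\frac{\xi\cdot\eta}{|\xi|^2+\Xi^2}\,\rho(\eta/\ell),\\
\Psi_2=-(r+3)\log\jp{\zeta/\Lambda},
\end{gather*}
and let $q=(\lambda+p)^{1/2}$. The second inequality in \eqref{cond} gives $\lambda\ell^{1-1/\mu}\le C_AN^{s-\kappa}$. Together with \eqref{mu}, this yields
\[
|\Psi_1|\le\frac{A\lambda\ell}\Xi\le\frac{C_A}B\,\ell^{1/\mu}\le\frac{C_A}B\,N .
\]
In particular $\ell\le\Xi$, so that $|\nabla\Psi_1|\le CA\lambda/\Xi$. By \eqref{holder}, $[\Psi_1]\le C_A/B$ and $[\Psi_0]\le CB^{-1/\mu}$. The gradients of $\Psi_2$ and $\log q$ tend uniformly to zero, and their increments are at most $C\log(2+|\zeta-\zeta'|)$. Thus $[\Psi_2]+[\log q]\to0$.

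For large $B$ and $N$, the quantities $[\Psi]$ and $[\Psi-\log q]$ are therefore as small as we wish, and $|\Psi_1|\le\theta N/8$. Put $U=e^\Psi u_N$; then $U$ and $vU$ belong to $H^3$. By \eqref{rough} and \eqref{F1},
\begin{equation}\label{err}
\mathcal E:=\|e^\Psi F\|+\|e^\Psi(1-\rho_R)vu_N\|+\|\one_{|\zeta|\le\Lambda}U\|\le N^Ce^{\theta N/8}.
\end{equation}

\smallskip
\textbf{Step 3. The energy estimate.}
We show that $\|U\|\le C\mathcal E$. On the Fourier side $X_0=i\tau-\xi\cdot\partial_\eta$, so $e^\Psi X_0e^{-\Psi}=X_0+\xi\cdot\partial_\eta\Psi$. By Lemmas \ref{conj} and \ref{vel},
\begin{equation}\label{Q}
e^\Psi Qu_N=q\,\tilde a\,qU+Z,\qquad\|Z\|\le C\lambda\|U\|+C\|qU\|,
\end{equation}
where $\tilde a=q^{-1}e^\Psi ae^{-\Psi}q$ satisfies $\|\tilde a-a\|_{L^2\to L^2}\le a_0/2$.

We have $|\xi\cdot\partial_\eta(\Psi_0+\Psi_2)|\le CN$ and $|\xi\cdot\partial_\eta\Psi_1|\le CA\lambda$. For $|\eta|\le\ell$,
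\[
\xi\cdot\partial_\eta\Psi_1=A\lambda\frac{|\xi|^2}{|\xi|^2+\Xi^2},
\]
while $p\ge A^2\lambda$ for $|\eta|\ge\ell$. Let $\Sigma=\{|\xi|\le\Xi,\ |\eta|\le\ell\}$. For large $A$ we obtain
\[
\frac{a_0}4p+\xi\cdot\partial_\eta\Psi_1\ge\frac{A\lambda}2\one_{\Sigma^c}.
\]
Apply $e^\Psi$ to \eqref{eqN} and take the real part of the scalar product with $U$. Since $X_0$ is skew-symmetric,
\begin{equation}\label{energy}
\frac{a_0}8\|qU\|^2+\frac{A\lambda}2\|\one_{\Sigma^c}U\|^2\le C\lambda\|U\|^2+\mathcal E^2 .
\end{equation}

On $\Sigma'=\Sigma\cap\{|\zeta|\ge\Lambda\}$ we have $|\tau|\ge\Lambda/2$ and $q\le2A\lambda^{1/2}$. Write \eqref{eqN} as
\[
\partial_tu_N=-\partial_x\cdot(\rho_Rvu_N)-\partial_x\cdot\big((1-\rho_R)vu_N\big)-Qu_N+F
\]
and apply $\one_{\Sigma'}e^\Psi$. Lemma \ref{conj} and \eqref{Q} give
\[
\frac\Lambda2\|\one_{\Sigma'}U\|\le C\Xi R\|U\|+CA\lambda^{1/2}\|qU\|+C\Xi\mathcal E .
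\]
Combining this with \eqref{err} and \eqref{energy}, we find
\[
\|U\|\le C\big(A^{-1/2}+A^{-1}+A\lambda/\Lambda\big)\|U\|+C\mathcal E .
\]
For large $A$ and $N$ the first term on the right is absorbed.

\smallskip
\textbf{Step 4. Conclusion.}
For $|\zeta|\ge2\Lambda$ we have $e^\Psi\ge e^{3\theta N/8}\jp\zeta^{-r-3}$. Hence $\|\one_{|\zeta|\ge2\Lambda}u_N\|_{-r-3}\le N^Ce^{-\theta N/4}$.

Let $\chi_0\in G^\mu\cap C_0^\infty(\Omega_0)$. Then $\chi_0mu=\chi_0u_N$ for every $N$, and $|\hat\chi_0|\le Ce^{-c|(\tau,\xi)|^{1/\mu}}$. Using \eqref{rough} for the frequencies of $u_N$ below $2\Lambda$, we get
\[
\|\one_{|\zeta|\ge3BN^s}(\chi_0mu)\|_{-r-3}\le e^{-cN}\qquad\text{for all large }N .
\]
Thus $e^{c'|\zeta|^{1/s}}(\chi_0mu)\in L^2$ for some $c'>0$, and $\chi_0mu$ satisfies \eqref{gev} on $\R^{2n+1}$. Cauchy's estimates for $1/m$ complete the proof.
\end{proof}

\section{Cutoff functions and the kernel at large velocities}\label{s4}

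From now on we fix $\kappa\ge1$ such that $p\notin G^\kappa(\R^n)$. The value $\kappa=1$ is always allowed. The auxiliary notation of Section \ref{s3} is no longer in force.

If $a=a(v_1)$, then $\cP$ acts on functions $e^{i\eta'\cdot v'}Y(t,x_1,v_1)$, $v'=(v_2,\dots,v_n)$, as the one-dimensional operator with symbol $p(\cdot,\eta')$. We take $|\eta'|\le2$, write $x,v,\eta$ for $x_1,v_1,\eta_1$, and abbreviate
\[
p(\eta)=p(\eta,\eta'),\qquad P(\eta)=\int_0^\eta p .
\]
Thus $p(\eta)=(\eta^2+|\eta'|^2)^\sigma$ for $|\eta|\ge2$. All constants are uniform in $\eta'$.

We first choose a scale of decay $\Phi$. If $\kappa>1$, let $\Phi(r)=r^{1/\kappa}$. If $\kappa=1$, consider $q_0=\eta p'-2\sigma p$ at $\eta'=0$. This is a nonzero element of $C_0^\infty(\R)$, so $\int\big|\log|\hat q_0|\big|\jp v^{-2}dv<\infty$; see \cite[Chapter III]{Ko}. Hence there are $v_i\ge3$, $i\ge1$, with
\[
v_i/\log v_i\ge4^i,\qquad|\hat q_0(v_i)|\ge\exp(-4^{-i}v_i/\log v_i).
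\]
We set $\Phi(r)=\sqrt r+\sum_i2^{-i}\min\{r,v_i\}/\log v_i$. Then
\begin{equation}\label{q0}
\sup_ve^{\theta\Phi(|v|)}|\hat q_0(v)|=\infty\qquad\text{for all }\theta>0 .
\end{equation}
In both cases $\Phi$ is increasing and concave, $\Phi(0)=0$, $\int_1^\infty\Phi(r)r^{-2}dr<\infty$, and $r^c\le\Phi(r)\le Cr^{1/\kappa}$ for $r\ge1$.

The numbers $r_k=\Phi^{-1}(k)$ satisfy $r_k\ge ck$ and $\sum_{k\ge1}1/r_k<\infty$. By \cite[Theorem 1.3.5]{Ho} there is a nondecreasing function $\gamma$, equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, with
\begin{equation}\label{gamma}
|\gamma^{(k)}|\le(Cr_k)^k,\qquad k\ge1 .
\end{equation}
Put
\[
\chi(\eta)=\gamma(3+\eta)\gamma(3-\eta),\quad\tilde\chi=\chi(\cdot/2),\quad p_1=(1-\chi)p,\quad k_0=\Fi(\chi p).
\]
If $\|G^{(k)}\|_{L^1}\le B(Cr_{k+1})^{k+1}$ for $k\ge3$, then $k$ integrations by parts, with $k$ close to $\Phi(|v|/(eC))$, give
\begin{equation}\label{decay}
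|\Fi G(v)|\le C'Be^{-c_0\Phi(|v|)}\qquad\text{for }|v|\ge1 .
\end{equation}
This holds for all $v$ if also $\|G\|_{L^1}\le B$. By the formulas of Leibniz and Cauchy, \eqref{decay} applies to $p_1$, $\eta\tilde\chi$, $\tilde\chi p_1$, $\eta\chi'p$ and $\tilde\chi'P$ with $B=C$.

\begin{lem}\label{extremal}
After a permutation of the coordinates, there are a constant $S>0$ and sequences $\theta\to0$, $L\to\infty$, $R\to+\infty$, $|\eta'|\le2$, such that the weights
\[
m(v)=\exp\min\{\theta\Phi(|v|),L\},\qquad w=\jp vm,\qquad W=\jp v^2m
\]
satisfy $\sup W|k_0|=W(R)|k_0(-R)|=S$. Moreover,
\begin{equation}\label{RL}
\theta\Phi(R/4)\ge L/4,\qquad R/L^\kappa\to\infty,\qquad\log R=o(L).
\end{equation}
\end{lem}

\begin{proof}
Suppose that in every coordinate direction $|k_0|\le Ce^{-\theta\Phi}$ for some $\theta>0$, uniformly in $\eta'$. If $\kappa>1$, all pure derivatives of the original symbol satisfy the $G^\kappa$ bounds on compact sets. A Gevrey cutoff and Plancherel's formula then give $p\in G^\kappa(\R^n)$. If $\kappa=1$, the identity
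\[
q_0=\eta\tilde\chi\,(\chi p)'-2\sigma\chi p-\eta\chi'p,
\]
together with \eqref{decay} and the subadditivity of $\Phi$, contradicts \eqref{q0}.

So, in a suitable direction, the function $S(\theta,L)=\sup_{v,\eta'}W|k_0|$ tends to infinity with $L$ for each $\theta>0$. It is continuous and nondecreasing in $L$. Put $S=2S(0,0)$ and let $L$ be the least solution of $S(\theta,L)=S$.

The functions $k_0$ form a bounded set in $\mathcal S(\R)$. Therefore $L\to\infty$ as $\theta\to0$, and the supremum is attained at some $(-R,\eta')$. Since $|k_0|$ is even, we may take $R\ge0$. The minimality of $L$ forces $\theta\Phi(R)\ge L$, which gives the first two statements in \eqref{RL}. The third follows from $S\le C_je^LR^{-j}$, valid for every $j$.
\end{proof}

We omit the index of these sequences. Limits are taken along them, constants are independent of the index, and finitely many terms may be discarded. Subadditivity gives
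\begin{equation}\label{subconv}
W(v)\le2m(y)m(v-y)\big(\jp y^2+\jp{v-y}^2\big).
\end{equation}
Hence the norm $|G|_*=\sup W|\Fi G|$ satisfies $|G_1G_2|_*\le C|G_1|_*|G_2|_*$. By \eqref{RL}, for any fixed $C$,
\begin{equation}\label{far}
e^{CL-c_0\Phi(|v|)}=o(1)\,W(v)^{-1}\qquad\text{uniformly for }|v|\ge R/4 .
\end{equation}

\begin{lem}\label{test}
There is a fixed $\psi\in C_0^\infty(-1,1)$ such that
\[
|\psi*k_0(-R)|\ge\frac S{2W(R)}\ge e^{-2L},\qquad|(\psi*p(D)g)(-R)|\le\frac{C\|Wg\|}{W(R)}
\]
whenever $Wg\in L^2$.
\end{lem}

\begin{proof}
Since $|\eta\tilde\chi\cdot\chi p|_*\le C$, we have $|k_0'|\le C/W$. The first estimate follows for any $\psi\ge0$ with integral one and support sufficiently close to $0$. By \eqref{decay} for $p_1$, we have $|\hat\psi p|_*\le C$. The second estimate then follows from \eqref{subconv} and the Cauchy--Schwarz inequality.
\end{proof}

For complex $\beta$ and $\xi\ne0$, define
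\[
\cL=-i\xi v-\xi\beta+p(D),\qquad E(\eta)=\exp\big(\beta\eta-P(\eta)/\xi\big).
\]
On the Fourier side $\cL=\xi(\partial_\eta-\beta)+p$, and this operator annihilates $E$.

\begin{lem}\label{tail}
Let $|\beta|+|\xi|^{-1}\le1$ and $\ell\ge10$. Let $\Gamma$ satisfy the bounds \eqref{gamma}, vanish for $\eta\le-\ell-1$ and equal $1$ for $\eta\ge-\ell$. Then
\[
|\Fi(p\Gamma E)(v)-k_0(v)|\le C\big(|\beta|+|\xi|^{-1}\big)W(v)^{-1}+CBe^{-c_0\Phi(|v|)},
\]
where $B=\int_{-\ell-1}^\infty(1+p)|E|e^{Cp/|\xi|}d\eta$.
\end{lem}

\begin{proof}
We have $p\Gamma E=\chi p\,e^G+p_1\Gamma E$ with $G=\tilde\chi(\beta\eta-P/\xi)$. The identity $(\tilde\chi P)'=\chi p+\tilde\chi p_1+\tilde\chi'P$ shows that $|\tilde\chi P|_*\le C$. Thus $|G|_*\le C(|\beta|+|\xi|^{-1})$. Expanding the exponential gives the same bound for $|\chi p(e^G-1)|_*$.

For $|\eta|\ge3$, the function $pE$ extends holomorphically to the disc of radius $1/2$ about $\eta$, with the bound $Cp(\eta)|E(\eta)|e^{Cp(\eta)/|\xi|}$. So \eqref{decay} applies to $p_1\Gamma E$.
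\end{proof}

The last lemma turns a sequence of solutions into a single irregular solution.

\begin{lem}\label{sum}
Let $s>1$, let $a=a(v)$ be $s$-admissible, and fix $c\in\R$, an open interval $I$ and $x_0\in I$. Suppose that, along our sequences, there are $\tau>0$ and $Y\in C(\R_x;L^2_v)$ such that $e^{(c+i\tau)t}Y$ solves the one-dimensional equation $\cP u=0$ for $x\in I$, and
\[
\tau/L^s\to\infty,\qquad\|Y(x)\|\le e^{C\jp xL},\qquad|(\psi*p(D)Y(x_0))(0)|\ge e^{-CL}.
\]
Then there is a solution of $\cP u=0$ in $\{x_1\in I\}\subset\R^{2n+1}$, tempered in $v$, which is not in $G^s(\Omega\times\R^n)$ if $\Omega$ meets $\{x_1=x_0\}$. It does not depend on $x_0$.
\end{lem}

\begin{proof}
Pass to a subsequence with $\tau_{j+1}\ge2\tau_j$ and $L_j\ge j$, and put
\[
u=\sum_j\exp\Big(-\sqrt{L_j\tau_j^{1/s}}\Big)\,e^{(c+i\tau_j)t+i\eta_j'\cdot v'}\,Y_j(x_1,v_1).
\]
The series converges in $L^\infty_{v'}L^2_{v_1}$, locally uniformly in $(t,x)$. So $u$ is a solution, tempered in $v$.

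If $u\in G^s(\Omega\times\R^n)$, the same is true of $p(D_v)u=-X_0u/a$. Convolve this function with $\psi$ in $v_1$ and evaluate at $x_1=x_0$, $v=0$. We find that an absolutely convergent series $\sum b_je^{i\tau_jt}$, with $|b_j|\ge\exp(-o(\tau_j^{1/s}))$, is $G^s$ on an interval. Multiply it by a $G^s$ cutoff function of integral one and take the Fourier transform at $\tau_j$. As $|\tau_k-\tau_j|\ge\tau_j/2$ for $k\ne j$, this gives $|b_j|\le C\exp(-c'\tau_j^{1/s})$ with $c'>0$, a contradiction.
\end{proof}

\section{Optimality of the Gevrey index}\label{s5}

We keep the assumption $p\notin G^\kappa(\R^n)$, $\kappa\ge1$, and begin with the constant coefficient.

\begin{prp}\label{const}
Let $a=1$ and $s=2\kappa+\frac{1+\kappa}{2\sigma}$. There is a solution of $\cP u=0$ in $\{x_1>-1/2\}$, tempered in $v$, which is not in $G^s$.
\end{prp}

\begin{proof}
Set $\ell=(RL)^{1/(2\sigma)}$, $\xi_0=R\ell$ and $\tau=R\xi_0$. By \eqref{RL}, we have $\tau/L^s\to\infty$, $\ell\ge L^{1/\sigma}$ and $\log\xi_0=o(L)$. Let $\hat g=\gamma'(\cdot+\ell)$. For real $\xi=\xi_0+z\ne0$ take $\beta=(iRz-1)/\xi$, so that
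\[
\cL=1+i\tau-i\xi(v+R)+p(D).
\]
We solve $\cL h_z=g$ by integrating in $\eta$ from $-\infty$ if $\xi>0$, and from $+\infty$ if $\xi<0$. Since $p\ge0$, Young's inequality gives $\|h_z\|\le\|g\|$.

Put $\vartheta=\sigma^{1/3}$, choose $\varphi\in G^{1/\vartheta}\cap C_0^\infty(-\frac12,\frac12)$ with $\int\hat\varphi=1$, and define
\[
Y(x,v)=\int\hat\varphi(z)\,e^{-i(\xi_0+z)(x+1)}\,h_z(v-R)\,dz .
\]
Then $\|Y(x)\|\le C$. The function $\cP(e^{(1+i\tau)t}Y)$ contains the factor $\varphi(-x-1)$, and so vanishes for $x>-1/2$. It remains to bound from below
\[
J=|(\psi*p(D)Y(0))(0)|=\Big|\int\hat\varphi(z)e^{-iz}(\psi*p(D)h_z)(-R)\,dz\Big| .
\]
The region $|z|\ge\ell^\vartheta$ contributes at most $Ce^{-c\ell^{\vartheta^2}}\le Ce^{-cL^{1/\vartheta}}$.

Let $|z|\le\ell^\vartheta$. Uniformly in such $z$, we have $\beta\to0$, and $E=E(-\ell)(1+o(1))$ on the complex disc of radius $2$ about $-\ell$. Therefore $\hat h_z=d(z)\Gamma E$, with $\Gamma$ as in Lemma \ref{tail} and
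\[
d(z)=\frac1\xi\int\frac{\gamma'(y+\ell)}{E(y)}\,dy=d_0\,e^{iz-iz^2/\xi}(1+o(1)),\qquad d_0=\frac{e^{P(-\ell)/\xi_0}}{\xi_0}\ge e^{-CL}.
\]
Here we used $|P(-\ell)|\le CL\xi_0$ and $L|z|/\xi_0\le L/R\to0$. Since $|E|=e^{-(\eta+P)/\xi}$, the constant $B$ of Lemma \ref{tail} is at most $e^{CL}$. By that lemma, \eqref{far} and Lemma \ref{test},
\[
(\psi*p(D)h_z)(-R)=d(z)\,(\psi*k_0)(-R)\,(1+o(1)).
\]
Dominated convergence now gives $J=d_0|\psi*k_0(-R)|(1+o(1))\ge e^{-CL}$, and Lemma \ref{sum} applies with $x_0=0$.
\end{proof}

In this example the velocity frequency grows steadily under the transport. In the next one, a small oscillation of $a$ repeatedly brings it back from $\ell$ to $-\ell$, which reduces the damping.

\begin{prp}\label{var}
Let $1<\mu\le s$ and $s>\kappa$. Suppose that
\begin{equation}\label{nu}
\nu:=\frac{s-\kappa}{1+2\sigma-1/\mu}\quad\text{satisfies}\quad2\sigma\nu\le1+\kappa,\qquad\nu<\mu .
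\end{equation}
Then there are a $\mu$-admissible $a=a(v_1)$ and a solution of $\cP u=0$ in $\R^{2n+1}$, tempered in $v$, which belongs to $G^s(\Omega\times\R^n)$ for no nonempty $\Omega$.
\end{prp}

The proof uses the following weighted estimate.

\begin{lem}\label{elliptic}
Let $\xi_0\to+\infty$, $\xi/\xi_0\to1$ and $\beta\to0$. If $g$ and $w\cL g$ belong to $L^2$, then
\[
\xi_0\|Wg\|+\|wp(D)g\|\le C\|w\cL g\|+C\xi_0\|g\| .
\]
\end{lem}

\begin{proof}
For $G\in H^1$ with compact support, an integration by parts gives
\[
\|\xi G'+pG\|^2\ge\tfrac12\big(\xi_0^2\|G'\|^2+\|pG\|^2\big)-2\xi_0\int|p'||G|^2 .
\]
Since $2\xi_0|p'|\le p^2/4+C\xi_0^{4/3}$, we get
\begin{equation}\label{max}
\xi_0\|vg\|+\|p(D)g\|\le C\|\cL g\|+o(\xi_0)\|g\| .
\end{equation}
By cutting off in $\eta$, this extends to all $g$ with $g,\cL g\in L^2$.

Let $\tilde w$ be the convolution of $w$ with a fixed mollifier. Then $\tilde w\asymp w$ and $|\tilde w^{(j)}|\le C_jw$. For each term of the sequence, the derivatives of $\tilde w$ are also bounded. Hence $\tilde wg$ and $\cL(\tilde wg)$ lie in $L^2$ by \eqref{max}.

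To estimate the commutator, we split $p=\chi p+p_1$. For the first part,
\[
\|w(k_0*g)\|\le C\|mk_0\|_{L^1}\|wg\|+C\|wk_0\|\,\|mg\|_{L^1}\le C\|wg\| .
\]
For $p_1$ we use \eqref{taylor} with the weight $\tilde w$, for which $|r_{11}(v,y)|\le Cw(y)$, together with \eqref{decay}. Altogether,
\[
\|[p(D),\tilde w]g\|\le C\|(1+p(D))^{1/2}\tilde wg\| .
\]
Apply \eqref{max} to $\tilde wg$ and absorb the commutator by interpolation. The lemma follows because $\|wg\|\le\|Wg\|\le C\|vwg\|+C\|g\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{var}]
Set
\[
\ell=L^\nu,\quad\xi_0=L^{s-\kappa}=\ell^{1+2\sigma-1/\mu},\quad\tau=R\xi_0,\quad\beta_0=p(\ell)/\xi_0\sim\ell^{1/\mu-1}.
\]
For complex $z$ with $|z|\le1$ let
\[
\beta=\beta_0+z/\ell,\qquad\xi=\tau/(R+i\beta),
\]
so that $\cL=i\tau-i\xi(v+R)+p(D)$. All estimates below are uniform in $z$. By \eqref{RL} and \eqref{nu},
\begin{equation}\label{sizes}
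\tau/L^s\to\infty,\qquad|\IM\xi|\le C\ell^{2\sigma}/R\le L,\qquad\ell^{1/\mu}=o(L).
\end{equation}

\smallskip
\textbf{Step 1. An approximate solution.}
The function $E_0=\exp(\beta_0\eta-P/\xi_0)$ increases on $[-\ell,\ell]$ and decreases on the two complementary half-lines. Put $M=E_0(\ell)$. Then $\log M\asymp\ell^{1/\mu}$, and $E_0(-\ell)\sim1/M$ because $p$ is even outside $[-2,2]$. Thus $M$ dominates every power of $\ell$, and $e^L$ dominates every power of $M$. Since $1/\xi=(1+i\beta/R)/\xi_0$, we have
\begin{equation}\label{E}
\begin{aligned}
&E=E_0\,e^{z\eta/\ell}(1+o(1))&&\text{for }|\eta|\le4\ell,\\
&(\log|E|)'\le-cp/\xi_0\le-1/\ell&&\text{for }|\eta|\ge2\ell .
\end{aligned}
\end{equation}
Let $\Gamma=\gamma(\cdot+\ell)$ and $h^0=\Fi(\Gamma E)$. By \eqref{E}, the constant $B$ of Lemma \ref{tail} is at most $\ell^CM$. We use that lemma and \eqref{far}, and apply \eqref{decay} to $\widehat{\cL h^0}=\xi\Gamma'E$. This gives
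\begin{equation}\label{h0}
\begin{gathered}
\|h^0\|+\|wp(D)h^0\|\le\ell^CM,\qquad\|w\cL h^0\|\le\ell^C/M,\\
\|wp(D)h^0\|_{L^2(|v|\ge R/4)}\le C .
\end{gathered}
\end{equation}

\smallskip
\textbf{Step 2. An inverse up to rank one.}
Define
\[
\cM F=\frac1\xi\int_{-\infty}^\ell\frac{\hat F(y)}{E(y)}\,dy,\qquad
\widehat{\cG F}(\eta)=\frac1\xi\int\frac{E(\eta)}{E(y)}\big(\one_{y<\eta}-\Gamma(\eta)\one_{y<\ell}\big)\hat F(y)\,dy .
\]
Then
\begin{equation}\label{grushin}
\cL\cG F=F-(\cM F)\,\cL h^0,\qquad|\cM F|\le\ell^CM\|F\| .
\end{equation}
The kernel of $\cG$ is supported in the union of the sets
\[
\{y\le\eta\le-\ell\},\qquad\{-\ell-1\le\eta\le y\le\ell\},\qquad\{\ell\le y\le\eta\}.
\]
On each of them, \eqref{E} and the monotonicity of $E_0$ give $|E(\eta)/E(y)|\le Ce^{-|\eta-y|/\ell}$. Hence $\|\cG F\|\le\ell^C\|F\|$. Let $X$ be the Banach space with norm $\|F\|_X=M^{1/2}\|F\|+\|wF\|$. By Lemma \ref{elliptic}, \eqref{h0} and \eqref{grushin},
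\begin{equation}\label{G}
\xi_0\|W\cG F\|+\|wp(D)\cG F\|\le C\|wF\|+\ell^C\|F\|\le C\|F\|_X .
\end{equation}

\smallskip
\textbf{Step 3. The coefficient.}
Define $\eps>0$, independent of $z$, by
\begin{equation}\label{eps}
\frac\eps{\xi_0}\int_{-\infty}^\ell\frac{(p\Gamma E_0)(y+2\ell)}{E_0(y)}\,dy=1 .
\end{equation}
The integrand is nonnegative. Restricting it to $[-\ell,-\ell+1]$, we get $\eps\le\ell^CM^{-2}\le e^{-c\ell^{1/\mu}}$.

Fix a small $\eps_*\in(0,1/4]$ and pass to a subsequence with $R_{j+1}\ge4R_j$ and $\eps_j\le\eps_*$. Take $\rho\in G^\mu(\R)$ with $0\le\rho\le1$, $\rho=1$ on $[-1,1]$ and $\supp\rho\subset[-2,2]$. We set
\[
a(v)=1-2\sum_j\eps_j\,\rho\Big(\frac{4(v-R_j)}{R_j}\Big)\cos\big(2\ell_j(v-R_j)\big).
\]
The summands have disjoint supports and $\eps_j\ell_j^k\le C^k(k!)^\mu$. So $a$ is $\mu$-admissible, and $|a-1|\le2\eps_*$. For each index,
\[
1-a(v+R)=2\eps\cos(2\ell v)+b(v),\qquad|b|\le1,\qquad b=0\ \text{ for }|v|\le R/4 .
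\]
By \eqref{RL}, $w\ge e^{L/4}$ on $\supp b$. Let $V=(1-a(v+R))p(D)$. From \eqref{h0} and \eqref{G} we deduce
\begin{equation}\label{V}
\begin{gathered}
\|b\,p(D)h^0\|\le Ce^{-L/4},\qquad\|Vh^0\|_X\le C,\\
\|V\cG F\|\le\ell^CM^{-2}\|F\|_X,\qquad\|wV\cG F\|\le C\eps_*\|F\|_X .
\end{gathered}
\end{equation}
The constants do not depend on $\eps_*$. We choose it so small that $\|V\cG\|_{X\to X}\le1/2$ for all large indices.

\smallskip
\textbf{Step 4. An exact solution.}
Let $F=(1-V\cG)^{-1}Vh^0$ and $h=h^0+\cG F$. Then $\|F\|_X\le C$ and $F=Vh$. By \eqref{grushin},
\[
\cL h-Vh=(1-\cM F)\,\cL h^0 .
\]
By \eqref{grushin} and \eqref{V},
\[
\cM F=\frac\eps\xi\int_{-\infty}^\ell\frac{(p\Gamma E)(y+2\ell)+(p\Gamma E)(y-2\ell)}{E(y)}\,dy+o(1).
\]
The second summand is supported in $[\ell-1,\ell]$ and contributes $O(\ell^CM^{-2})$. The first is supported in $[-3\ell-1,\ell]$. There, by \eqref{E}, it equals the nonnegative integrand of \eqref{eps} multiplied by $e^{2z}(1+o(1))$. Hence
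\[
\cM F=e^{2z}+o(1)\qquad\text{uniformly for }|z|\le1 .
\]
All kernels above are holomorphic in $z$ and all bounds are uniform, so $\cM F$ is holomorphic for $|z|<1$. By Rouch\'e's theorem, $\cM F=1$ for some $z$ with $|z|<1/2$.

For this $z$ we have $\cL h=Vh$. In other words, $Y(x,v)=e^{-i\xi x}h(v-R)$ satisfies $\cP(e^{i\tau t}Y)=0$. Moreover $\|h\|\le\ell^CM\le e^L$. Apply Lemma \ref{tail} and \eqref{far} to $h^0$, and Lemma \ref{test} and \eqref{G} to $\cG F$. This yields
\[
|(\psi*p(D)h)(-R)|\ge\frac{S/2-o(1)-C/\xi_0}{W(R)}\ge e^{-2L}.
\]
In view of \eqref{sizes}, Lemma \ref{sum} applies with $I=\R$ and every $x_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The inequalities \eqref{cond} are equivalent to $\kappa\le\kappa_0$ and $\kappa\le\kappa_1$, respectively. So Proposition \ref{suff} gives the sufficiency. For $a=1$ we apply it with $\kappa=\kappa_0$ and $\mu=(1+\kappa_0)/(2\sigma)$.

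Conversely, suppose that the condition fails and put $\kappa=\max\{1,\kappa_*\}$. Then $p\notin G^\kappa(\R^n)$. If $\kappa\ge\kappa_0$, then $s\le2\kappa+\frac{1+\kappa}{2\sigma}$, and Proposition \ref{const} gives a counterexample with $a=1$. The same argument with $\kappa=\max\{1,\kappa_0\}$ proves the necessity in the statement on $a=1$.

Otherwise $\kappa_1\le\kappa<\kappa_0$. This means that $2\sigma\nu\le1+\kappa$ and $s-\kappa>\kappa+\frac{1+\kappa}{2\sigma}>2$. Hence
\[
\frac\nu\mu=(1+2\sigma)\nu-(s-\kappa)\le1+2\kappa+\frac{1+\kappa}{2\sigma}-s<1 .
\]
This also excludes $\mu=1$, for which $\nu=(s-\kappa)/(2\sigma)>1$. So Proposition \ref{var} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
For $\mu=s$ we have
\[
\kappa_1=\kappa(s)=\kappa_0\,\frac{(1+4\sigma)(s-1)}{(1+4\sigma)s-1},
\]
and the last fraction lies in $[0,1)$. Thus $\kappa_*>1$ if and only if $\kappa(s)>1$, and in that case $\kappa_*=\kappa(s)$. The equivalence follows from Theorem \ref{th2}.

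If $s>1$ and the condition fails, let $\kappa=\max\{1,\kappa(s)\}$. Then $\kappa<s$, $p\notin G^\kappa(\R^n)$ and $2\sigma\nu\le1+\kappa$. Also $\nu/s=(s-\kappa)/((1+2\sigma)s-1)<1$. Proposition \ref{var} with $\mu=s$ gives the last assertion.
\end{proof}

\end{document}
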